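\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{Dyson's chain with prescribed uniform exponents: \\ the joint spectrum of the intermediate \\ Diophantine exponents of a matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{classic}{Theorem}
\renewcommand{\theclassic}{\Alph{classic}}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}

\begin{document}

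\maketitle

\begin{abstract}
O.~German split Dyson's transference inequality for an $n\times m$ matrix into a chain of inequalities for the regular intermediate exponents, and proved the same chain for the uniform ones. We study all the $2(m+n-1)$ exponents together. We find two further conditions which they satisfy, and show that these complete the description of the joint spectrum in two ranges: when the $m$-th regular exponent exceeds an explicit bound depending on the uniform exponents, and, for $m,n\geq2$, when the uniform exponents are closer to their generic values than the regular ones by a constant factor. We also find the best constants in all the links of index $p\geq m$ for arbitrary prescribed finite uniform exponents.
\end{abstract}

\section{Introduction}

Let $\Theta$ be a real matrix with $n$ rows and $m$ columns, $d=m+n\geq3$. The solutions of the system
\[ \Theta\vec x=\vec y,\qquad\vec x\in\R^m,\quad\vec y\in\R^n, \]
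form a subspace of $\R^d$ spanned by the columns $\pmb\ell_1,\ldots,\pmb\ell_m$ of $\binom{E_m}{\Theta}$, where $E_m$ is the identity matrix. Its approximation by rational subspaces of dimension $p$ is measured by the following quantities, introduced by M.~Laurent \cite{laurent} for $m=1$ and by O.~German \cite{german_split}, \cite{german_acta} in general. We write $x_+=\max(x,0)$ and denote the sup-norm by $|\cdot|$.

\begin{definition}
Let $1\leq p\leq d-1$ and $k_0=(m-p)_+$. Consider the inequalities
\[ \max_{1\leq i_1<\ldots<i_k\leq m}|\pmb\ell_{i_1}\wedge\ldots\wedge\pmb\ell_{i_k}\wedge\vec Z|\leq t^{1-(k-k_0)(1+\gamma)},\qquad k=0,\ldots,m. \]
The \emph{regular exponent} $\gb_p$ is the supremum of those $\gamma$ for which they have a nonzero solution $\vec Z\in\wedge^p(\Z^d)$ for an unbounded set of $t$. The \emph{uniform exponent} $\ga_p$ is obtained by requiring a solution for all large $t$.
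\end{definition}

Here $\gb_1,\ga_1$ are the classical exponents of $\Theta$, and $\gb_{d-1},\ga_{d-1}$ are those of its transpose. The main result of \cite{german_split} is the following chain, whose links combine into Dyson's inequality \cite{dyson}.

\begin{classic}[German] \label{t:german}
For $1\leq p\leq d-2$ we have
\begin{align}
 (d-p-1)(1+\gb_{p+1})&\geq(d-p)(1+\gb_p), && p\geq m, \label{eq:link_up} \\
 (d-p-1)(1+\gb_p)^{-1}&\geq(d-p)(1+\gb_{p+1})^{-1}-n, && p<m, \label{eq:link_low}
\end{align}
and the same holds with $\gb$ replaced by $\ga$.
\end{classic}

This theorem treats the two families separately. Our aim is to find out which tuples
\[ (\ga,\gb)=(\ga_1,\ldots,\ga_{d-1};\gb_1,\ldots,\gb_{d-1}) \]
are \emph{realizable}, that is, belong to some matrix. We assume throughout that the uniform exponents are finite. The regular ones may be infinite.

We attach to $\ga$ a polyhedral cone and state two conditions (U) and (V) in terms of it. Theorem \ref{t:main} says that they are always necessary. It also says that, added to Theorem \ref{t:german} for $\Theta$ and its transpose and to Dirichlet's bounds, they are sufficient in each of the following two ranges. The first one is
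\begin{equation} \label{eq:range_large}
 1+\gb_m\geq\max\big(4d^{12}\kappa^4,\ 2d^4\kappa R\big),\qquad\kappa=\max\Big(\frac nm\,\ga_1,\ \frac mn\,\ga_{d-1}\Big),
\end{equation}
where $R$ is computed from $\ga$ alone (Definition \ref{def:R}). The second one is
\begin{equation} \label{eq:range_near}
 m,n\geq2,\qquad\ga_1-\frac mn\leq c\,\min\Big(1,\ \gb_1-\frac mn\Big),
\end{equation}
where $c=c(d)>0$. Theorem \ref{t:constants} needs no restriction of this kind. It improves the link $p=m$ by an explicit and optimal constant depending on $\ga$, and it shows that no knowledge of $\ga$ improves the constants in the links $p>m$, unless it makes $\gb_{p+1}$ infinite.

In Section \ref{sec:profiles} we pass to parametric geometry of numbers. The cone and the necessary conditions appear in Section \ref{sec:shapes}. Sections \ref{sec:passages}--\ref{sec:near} contain the constructions. In Section \ref{sec:transference} we state the theorems, compare them with earlier work, and say what remains open.

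\section{Successive minima and their profiles} \label{sec:profiles}

It is convenient to replace the exponents by the numbers
\[ u_p=(p-m)_++\frac1{1+\ga_p}\,,\qquad v_p=(p-m)_++\frac1{1+\gb_p}\,, \]
with $u_0=v_0=0$ and $u_d=v_d=n$. The same numbers for the transpose are
\[ u^\ast_j=u_{d-j}+j-n,\qquad v^\ast_j=v_{d-j}+j-n. \]
Note that $u_n^\ast=u_m$ and $v_n^\ast=v_m$. All our notions are invariant under exchanging $m$ with $n$ and starred quantities with unstarred ones. This is what we mean by \emph{symmetry}.

\begin{definition}
A tuple with $\ga_p\in(-1,\infty)$, $\gb_p\in(-1,\infty]$ is \emph{admissible} if the four sequences $u_p/p$, $u^\ast_p/p$, $v_p/p$, $v^\ast_p/p$, $1\leq p\leq d$, are non-decreasing.
\end{definition}

The $p$-th link of Theorem \ref{t:german} reads $v^\ast_{j-1}/(j-1)\leq v^\ast_j/j$ with $j=d-p$. So admissibility is just Theorem \ref{t:german} for $\Theta$ and its transpose, together with Dirichlet's bounds. It implies that
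\[ (p-m)_+<u_p\leq pn/d,\qquad(p-m)_+\leq v_p\leq pn/d\qquad(1\leq p\leq d-1), \]
and that $\kappa\geq1$. The values $u_p=v_p=pn/d$ are called \emph{generic}.

For $q\geq0$ let $L_1(q)\leq\ldots\leq L_d(q)$ be the logarithms of the successive minima of the lattice
\[ \La_q=\big\{(\vec x,\,e^q(\Theta\vec x-\vec y))\ \big|\ \vec x\in\Z^m,\ \vec y\in\Z^n\big\} \]
with respect to the sup-norm. The formula of \cite{german_split}, \cite{german_acta} expressing $\gb_p$, $\ga_p$ through the exponents of Schmidt and Summerer \cite{schmidt_summerer} becomes, after the substitution $q=ds/n$,
\[ v_p=\liminf_{q\to\infty}\frac{L_1(q)+\ldots+L_p(q)}q\,,\qquad u_p=\limsup_{q\to\infty}\frac{L_1(q)+\ldots+L_p(q)}q\,. \]
The functions $L_i(q)$ and $q-L_i(q)$ are non-decreasing, and $\sum L_i(q)=nq+O(1)$. Hence every sequence $t_\nu\to\infty$ has a subsequence along which $\vec L(t_\nu q)/t_\nu$ converges locally uniformly. We call the limits $\vec P=(P_1,\ldots,P_d)$ the \emph{profiles} of $\Theta$. For any map $\vec P(q)$ with coordinate sum $nq$ we put
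\[ S_p=P_1+\ldots+P_p,\qquad P_j^\ast=q-P_{d+1-j},\qquad S_j^\ast=P_1^\ast+\ldots+P_j^\ast=S_{d-j}+(j-n)q. \]
Every profile satisfies
\begin{equation} \label{eq:bounds}
 v_pq\leq S_p(q)\leq u_pq,\qquad p=1,\ldots,d-1,
\end{equation}
and each of these inequalities is an equality at $q=1$ for some profile. We refer to them as the \emph{lower} and \emph{upper bounds}. They are equivalent to $v^\ast_jq\leq S^\ast_j(q)\leq u^\ast_jq$.

\begin{definition}
A \emph{system} on an interval is a continuous piecewise linear map $\vec P$ such that $P_1\leq\ldots\leq P_d$, $S_d(q)=nq$, all the slopes of the $P_i$ lie in $[0,1]$, and $S_p$ is convex with integer slopes on every subinterval where $P_p<P_{p+1}$.
\end{definition}

We need the following theorem of Das, Fishman, Simmons and Urba\'nski \cite{dfsu}, which is due to Roy \cite{roy_annals}, \cite{roy_spectrum} when $\min(m,n)=1$. In the language of \cite{dfsu}, a system gives the template $f_i(t)=P_i(dt/(mn))-t/m$.

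\begin{classic} \label{t:dfsu}
For every system $\vec P$ on $[0,\infty)$ there is an $n\times m$ matrix $\Theta$ such that $\vec L-\vec P$ is bounded.
\end{classic}

\section{Shapes and the cone of uniform exponents} \label{sec:shapes}

\begin{definition}
A \emph{shape} of \emph{height} $H$ is a pair $\zeta=(\xi,\eta)$ of sequences
\[ 0\leq\xi_1\leq\ldots\leq\xi_m,\qquad0\leq\eta_1\leq\ldots\leq\eta_n,\qquad\textstyle\sum\xi_i=\sum\eta_j=H. \]
It is \emph{balanced} if both sequences are constant.
\end{definition}

Let $X(s)$, $0\leq s\leq m$, and $Y(t)$, $0\leq t\leq n$, be the piecewise linear interpolations of the partial sums of $\xi$ and $\eta$. They are convex and vanish at $0$. For an admissible tuple we set
\[ \phi_p(\zeta)=H-X(p-u_p)-Y(n-u_p),\qquad\cK=\{\zeta\mid\phi_p(\zeta)\geq0,\ \ p=1,\ldots,d-1\}. \]
The $\phi_p$ are linear forms in $\zeta$, so $\cK$ is a polyhedral cone depending only on $\ga$. Our two conditions are as follows.

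\begin{itemize}
\item[(U)] For each $p=1,\ldots,d-1$ there is a nonzero $\zeta\in\cK$ such that $\phi_p(\zeta)=0$, $\xi_i>0$ whenever $v_i>0$, and $\eta_j>0$ whenever $v_j^\ast>0$.
\item[(V)] If $\gb_m>0$, that is, $v_m<1$, then there is a $\zeta\in\cK$ of height $v_m$ such that $X(i)\geq v_i$ and $Y(j)\geq v_j^\ast$.
\end{itemize}
Here and below $1\leq i\leq m$ and $1\leq j\leq n$ in such statements. Each condition asks for the solvability of finite systems of linear inequalities.

\begin{definition} \label{def:R}
Suppose that all the faces $\cF_p=\{\zeta\in\cK\mid\phi_p(\zeta)=0\}$ are nonzero. Then $R$ is the least number such that each $\cF_p$ contains a shape of height $1$ in which every coordinate not vanishing identically on $\cF_p$ is at least $1/R$.
\end{definition}

Such a number exists since $\cF_p$ is convex.

A shape defines $m$ \emph{horizontal lines} $q\mapsto\xi_i$ and $n$ \emph{rising lines} $q\mapsto q-\eta_j$. Arranging their values in increasing order we get a system $\vec P^\zeta$, whose partial sums we denote by $T_p$. We always have $T_i\leq X(i)$ and $T_j^\ast\leq Y(j)$, with equalities for $q\geq\xi_m+\eta_n$.

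\begin{proposition} \label{prop:legendre}
We have $\max_q\big(T_p(q)-u_pq\big)=-\phi_p(\zeta)$, and the maximum is attained at a point $q=\xi_i+\eta_j$. This point is positive if $\zeta\neq0$ and $\phi_p(\zeta)=0$. In particular, $\zeta\in\cK$ if and only if $\vec P^\zeta$ satisfies the upper bounds for all $q\geq0$.
\end{proposition}

\begin{proof}
Put $g(k)=X(p-k)+Y(n-k)-H$ for $(p-m)_+\leq k\leq\min(p,n)$. Choosing $k$ rising and $p-k$ horizontal lines we get $T_p(q)=\min_k(kq+g(k))$. The function $g$ is convex and linear between consecutive integers, so we may let $k$ be real. Hence $T_p(q)\leq u_pq+g(u_p)$, with equality when $-q$ is a one-sided slope of $g$ at $u_p$. All the slopes of $g$ have the form $-(\xi_i+\eta_j)$. Finally, $T_p(0)<0$ for $\zeta\neq0$, since the $d$ values at $q=0$ have sum zero and do not all vanish.
\end{proof}

The next statement is the source of all our inequalities. It holds for every matrix. A related estimate for the systems of a single linear form was used by Marnat \cite[Proposition 2]{marnat}.

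\begin{proposition} \label{prop:comparison}
For every profile $\vec P$ and every $q_0>0$ there is a shape $\zeta$ such that
\[ \vec P^\zeta(q_0)=\vec P(q_0),\qquad T_p(q)\leq S_p(q)\quad\text{for all }p\text{ and all }q\geq0. \]
If $S_m'(q_0)$ exists and is less than $1$, then $\xi_i=P_i(q_0)$ and $\eta_j=P_j^\ast(q_0)$.
\end{proposition}

\begin{proof}
We use Davenport's lemma \cite[Chapter IV, Theorem 3A]{schmidt_DA}: if a lattice in $\R^d$ has minima $\lambda_1,\ldots,\lambda_d$, then for some permutation $\pi$ the lattice obtained from it by dividing the $i$-th coordinate by $\lambda_{\pi(i)}$, $i=1,\ldots,d$, has first minimum $\gg_d1$.

Let $\vec P$ be the limit along $t_\nu$. Apply the lemma to $\La_{t_\nu q_0}$ and call the new lattice $\La'$. We may assume that $\pi$ does not depend on $\nu$. Then $\La_{t_\nu q}=D\La'$, where $D$ is diagonal and the logarithms of its entries are
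\[ L_{\pi(i)}(t_\nu q_0)\quad(i\leq m),\qquad L_{\pi(i)}(t_\nu q_0)+t_\nu(q-q_0)\quad(i>m). \]
By Minkowski's theorem any $p$ independent vectors of $\La'$ span a parallelepiped of volume $\gg_d1$. The map $D$ multiplies this volume by at least the product of its $p$ smallest entries. So, by Hadamard's inequality, $L_1(t_\nu q)+\ldots+L_p(t_\nu q)$ is at least the sum of the $p$ smallest of the above logarithms, up to $O(1)$.

Dividing by $t_\nu$ we get in the limit $T_p\leq S_p$ for the shape formed by the numbers $P_{\pi(i)}(q_0)$, $i\leq m$, and $q_0-P_{\pi(i)}(q_0)$, $i>m$. These numbers are non-negative, and the two sums agree because $S_d(q_0)=nq_0$.

The right derivative of $T_m$ at $q_0$ is a non-negative integer not exceeding $S_m'(q_0)$. If the latter is less than $1$, then just after $q_0$ the $m$ lowest lines are horizontal. This gives the last claim.
\end{proof}

\begin{proposition} \label{prop:necessity}
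Every realizable tuple satisfies \textup{(U)} and \textup{(V)}.
\end{proposition}

\begin{proof}
By \eqref{eq:bounds} and Proposition \ref{prop:legendre}, a shape given by Proposition \ref{prop:comparison} lies in $\cK$. It also satisfies
\[ X(i)\geq S_i(q_0)\geq v_iq_0,\qquad Y(j)\geq S_j^\ast(q_0)\geq v_j^\ast q_0. \]
Take a profile with $S_p(1)=u_p$ and let $q_0=1$. Then $T_p(1)=u_p$, whence $\phi_p(\zeta)=0$. The shape is nonzero, as $u_p>(p-m)_+$. This proves (U).

If $v_m=0$, the zero shape satisfies (V). Let $0<v_m<1$ and take a profile with $S_m(1)=v_m$. There are points $q_0<1$ arbitrarily close to $1$ with $S_m'(q_0)<1$. Indeed, $S_m$ is Lipschitz, so otherwise we would have $S_m(1-\tau)\leq v_m-\tau<v_m(1-\tau)$ for small $\tau>0$. The shapes at these points have height $S_m(q_0)$. Any limit point of them as $q_0\to1$ satisfies (V).
\end{proof}

\section{Passages} \label{sec:passages}

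From now until Section \ref{sec:transference} we fix an admissible tuple and construct systems obeying \eqref{eq:bounds}. We have $u_1\geq n/(d\kappa)$ and $u_1^\ast\geq m/(d\kappa)$. Since $S_i\leq iS_m/m$, $u_i\geq iu_1$, and symmetrically, we see that
\begin{equation} \label{eq:safe}
 S_m(q)\leq\frac{mn}{d\kappa}\,q\quad\text{implies all the upper bounds at }q.
\end{equation}

We follow the plan of Roy \cite{roy_spectrum} and glue rescaled copies of finite pieces. He glues them at points where all the coordinates coincide. That would make the uniform exponents generic, so we use other junctions.

\begin{definition}
A system has a \emph{gate} of \emph{level} $w\in(0,mn/d)$ at $q$ if
\[ P_1(q)=\ldots=P_m(q)=wq/m,\qquad P^\ast_1(q)=\ldots=P^\ast_n(q)=wq/n. \]
Let $J\subset(0,mn/d)$. A \emph{passage} over $J$ is a system on an interval $[q',q'']$, $0<q'<q''$, with the following properties. It begins with a gate of level in $J$, and the initial slope of $S_m$ is at least $1$. For every $w\in J$ it can be continued so as to end with a gate of level $w$, the final slope of $S_m$ being at most $1$. The system and these continuations satisfy \eqref{eq:bounds}.
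\end{definition}

\begin{proposition} \label{prop:gluing}
Given a nonempty countable family of passages over the same $J$, there is a matrix whose profiles all satisfy \eqref{eq:bounds}, and such that each of the passages is a restriction of one of its profiles.
\end{proposition}

\begin{proof}
List the passages so that each occurs infinitely often. Continue each one to a gate of the level with which the next one begins, and glue them using the rescalings $\vec P(q)\mapsto t\vec P(q/t)$. At a gate $P_p<P_{p+1}$ only for $p=m$, so the result is a system. It is defined on an unbounded interval.

At the first gate it agrees with $\vec P^\zeta$ for a balanced $\zeta$. Extend it backwards by $\vec P^\zeta$ down to $q=\xi_1+\eta_1$, and then by $P_1=\ldots=P_d=nq/d$. Now apply Theorem \ref{t:dfsu}.
\end{proof}

The beginning of a passage will be supplied by a subtractive algorithm which preserves $\cK$.

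\begin{proposition} \label{prop:euclid}
Let $\zeta\in\cK$ have height $H$, and let $0<h<H$, $H-h\geq mn(\kappa-1)h$. Define $\alpha\in[h/m,h]$ and $\beta\in[h/n,h]$ by requiring that the shape $\bar\zeta$ with
\[ \bar\xi_i=\min(\xi_i,\alpha),\qquad\bar\eta_j=\min(\eta_j,\beta) \]
have height $h$. Then there are a number
\[ q_\ast=\alpha+\beta+z,\qquad(H-h)/(mn)\leq z\leq H-h, \]
and a system on $[q_\ast,\infty)$ satisfying the upper bounds, such that

\textup{(a)} $P_i(q_\ast)=\bar\xi_i$, $P^\ast_j(q_\ast)=\bar\eta_j$, and the initial slope of $S_m$ is at least $1$;

\textup{(b)} $\vec P(q)=\vec P^\zeta(q)$ for $q\geq\max(\xi_m+\beta,\eta_n+\alpha)$.
\end{proposition}

\begin{proof}
Call $\xi_i-\bar\xi_i$ and $\eta_j-\bar\eta_j$ the excesses. On each side they sum to $H-h$. If there is only one positive excess on each side, we stop. Otherwise suppose, by symmetry, that the largest excess is $\eta_n-\beta$. Then the number $k$ of positive excesses of $\xi$ is at least $2$, for if there were only one, it would equal $H-h$, and so would $\eta_n-\beta$.

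Let $i$ be the least index with $\xi_i>\alpha$. Subtract $\tau=\xi_i-\alpha$ from both $\xi_i$ and $\eta_n$, and reorder. The new shape $\zeta'$ has the same truncation $\bar\zeta$, and we repeat the step with it. In this step $k$ drops by one, and the total excess is multiplied by at least $(k-1)/k$. So the process stops, and the final excess $z$ is at least $(H-h)/(mn)$. In particular, all the heights that occur are at least $\kappa h$.

Let us check that $\zeta'\in\cK$. Put $s=p-u_p$. If $s\geq i$, then $X(s)$ and $H$ both decrease by $\tau$, while $Y$ does not increase. Hence $\phi_p(\zeta')\geq\phi_p(\zeta)$. If $s<i$, we use the inequality $s/u_p\leq1/u_1-1=\ga_1\leq\kappa m/n$ and convexity. Marking the data of $\zeta'$ with primes, we get
\[ X'(s)=\bar X(s)\leq\frac{sh}m\leq\frac{u_p\kappa h}n\leq\frac{u_pH'}n\leq H'-Y'(n-u_p). \]

Assign to each shape of the process the time $\alpha+\beta+(\text{its largest excess})$. These times do not increase, and the last one is $q_\ast$. The time of $\zeta$ is $q=\eta_n+\alpha$. At this time $\zeta'$ has a horizontal line at height $\alpha$ and a rising line at height $\xi_i>\alpha$, and $\zeta$ is obtained by exchanging their slopes. So switching from $\vec P^{\zeta'}$ to $\vec P^\zeta$ at $q$ does not decrease the slope of any $S_p$ with $P_p(q)<P_{p+1}(q)$.

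Making all these switches we get a system on $[q_\ast,\infty)$ with property (b). It satisfies the upper bounds by Proposition \ref{prop:legendre}. At $q_\ast$ the last shape has a rising line at height $\alpha$ and a horizontal line at height $q_\ast-\beta>\alpha$. Its other lines are those of $\bar\zeta$. This gives (a).
\end{proof}

We shall also use pieces on which $P_m<P_{m+1}$ and $S_m'=1$. On such a piece the tuples $(P_1,\ldots,P_m)$ and $(P_1^\ast,\ldots,P_n^\ast)$ may be prescribed independently, the sum of each growing at unit speed. Such a piece can follow $\vec P^\zeta$ at any time $q_1>\xi_m+\eta_n$, because there all the slopes of the $T_p$ are the least possible.

The basic example is \emph{levelling}: in each tuple the smallest entries grow at equal speeds and the others stay constant. This is a system as long as $P_m+P_n^\ast<q$. It reaches a gate at time $q_1+\Delta$ whenever
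\begin{equation} \label{eq:levelling}
 H+\Delta\geq\max(m\xi_m,n\eta_n).
\end{equation}
During levelling $S_i'\geq i/m\geq S_i/S_m$, so the ratios $S_i/S_m$, and likewise $S_j^\ast/S_m$, do not decrease. If $H<q_1$, then $S_m/q$ increases, and therefore levelling preserves the lower bounds.

\section{Large regular exponents} \label{sec:large}

In this Section we assume (U), (V) and \eqref{eq:range_large}. Put
\[ \varrho=\frac1{d^3\kappa}\,,\qquad J=[\varrho/2,\ 2mn\varrho]. \]
Then \eqref{eq:range_large} says that $v_m\leq\varrho^4/4$ and $v_m\leq\varrho/(2dR)$. We have $4mn\varrho\leq1/d$ and $4mn\varrho\leq mn/(d\kappa)$. So, by \eqref{eq:safe},
\begin{equation} \label{eq:very_safe}
 S_m(q)\leq4mn\varrho\,q\quad\text{implies the upper bounds and }P_m(q)+P_n^\ast(q)<q.
\end{equation}

\begin{proposition} \label{prop:lopsided}
If $\xi_i\leq\varrho H$ for all $i<m$ and $\eta_j\leq\varrho H$ for all $j<n$, then $\zeta\in\cK$.
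\end{proposition}

\begin{proof}
Note that $u_1/n\geq d^2\varrho$. For $p<m$ we have
\[ X(p-u_p)\leq m\varrho H\leq u_pH/n\leq H-Y(n-u_p), \]
and the case $p>m$ is symmetric. For $p=m$ we have
\[ \phi_m(\zeta)\geq\min(u_m,1)(\xi_m+\eta_n)-H\geq\big(\min(u_m,1)(2-d\varrho)-1\big)H. \]
It remains to show that $u_m(2-d\varrho)\geq1$ when $u_m<1$. By symmetry let $m\geq2$. By (U) there is a $\zeta'\in\cK$ of height $1$ with $\phi_1(\zeta')=0$, that is, $(1-u_1)\xi'_1=u_1\eta'_n$. Hence $\xi_1'\geq u_1/n\geq d\varrho$ and $\xi'_m\leq1-d\varrho$. The claim now follows from $0\leq\phi_m(\zeta')=u_m(\xi'_m+\eta'_n)-1$.
\end{proof}

Let $\cD$ be the convex set of all $\zeta\in\cK$ with
\[ 0<H\leq\varrho/(2d),\qquad X(i)\geq v_i,\qquad Y(j)\geq v_j^\ast. \]

\begin{proposition} \label{prop:deep}
If all the coordinates of $\zeta\in\cD$ are positive, then some passage over $J$ coincides with $\vec P^\zeta$ on $[2H,1]$.
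\end{proposition}

\begin{proof}
To continue the system after $q=1$ we use levelling. The ratio $S_m/q=(H+\Delta)/(1+\Delta)$ increases and reaches any given $w\in J$. At that moment $H+\Delta\geq w\geq dH$, so by \eqref{eq:levelling} we are at a gate. The lower bounds hold at $q=1$ and are preserved. The upper bounds follow from \eqref{eq:very_safe}.

We build the part with $q\leq1$ backwards, keeping the upper bounds and the inequalities
\begin{equation} \label{eq:invariant}
 P_i(q)\geq\min(\xi_i,v_mq),\qquad P_j^\ast(q)\geq\min(\eta_j,v_mq).
\end{equation}
These imply the lower bounds, as $S_i(q)\geq\min(X(i),v_mq)\geq v_iq$, and symmetrically.

Suppose that the system is built on $[t_\nu,1]$ and agrees at $t_\nu$ with $\vec P^{\zeta_\nu}$. Here $\zeta_\nu\in\cK$ has height $H_\nu<t_\nu/2$, and each of its coordinates is at least the minimum of $\varrho H_\nu$ and the corresponding coordinate of $\zeta$. We start with $\zeta_0=\zeta$, $t_0=1$.

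\emph{First move.} Apply Proposition \ref{prop:euclid} to $\zeta_\nu$ with $h=\varrho H_\nu$. We get $H_\nu/(2mn)\leq q_\ast\leq2H_\nu$, so $h/q_\ast\in J$. Use the resulting system on $[q_\ast,t_\nu]$. On $[2H_\nu,t_\nu]$ it equals $\vec P^{\zeta_\nu}$, and the functions in \eqref{eq:invariant} are constant there. On $[q_\ast,2H_\nu]$ we have
\[ P_i\geq\bar\xi_i\geq\min(\xi_i,h/m),\qquad h/m\geq v_mq, \]
and symmetrically. So \eqref{eq:invariant} holds. If $\min(\xi_1,\eta_1)\geq h$, then $\bar\zeta$ is balanced. In that case there is a gate at $q_\ast$, and the passage is complete.

\emph{Second move.} Otherwise choose $H'\in\{h/2,\,\varrho h/2,\,\varrho^2h/2\}$ so that the interval $(\varrho H',H')$ contains neither $\bar\xi_{m-1}$ nor $\bar\eta_{n-1}$, where $\bar\xi_0=\bar\eta_0=0$. This is possible since the three intervals are disjoint. Let $\zeta'$ be the shape of height $H'$ with
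\[ \xi_i'=\min(\bar\xi_i,\varrho H')\quad(i<m),\qquad\eta_j'=\min(\bar\eta_j,\varrho H')\quad(j<n). \]
It lies in $\cK$ by Proposition \ref{prop:lopsided}. Put $t'=q_\ast-h+H'$. As $q_\ast\geq2dh$, we have $t'\geq q_\ast/2>2H'$.

On $[t',q_\ast]$ we transform $\xi'$ into $\bar\xi$ by raising one entry at a time at unit speed. If $\bar\xi_{m-1}\leq\varrho H'$, only the last entry has to be raised. If not, then $\xi_m'\leq H'\leq\bar\xi_{m-1}$. Let $l$ be the least index with $\bar\xi_l>\varrho H'$. We first raise $\xi_m'$ to $\bar\xi_{m-1}$. Then we raise the $m-l$ entries $\xi'_l=\ldots=\xi'_{m-1}=\varrho H'$, one after another, to the values $\bar\xi_l,\ldots,\bar\xi_{m-2},\bar\xi_m$. We treat $\eta'$ in the same way.

Each moving entry starts below the point where the previous one stopped, so the convexity requirement is met. The last one ends at the top of its tuple. Hence at $q_\ast$ the left slope of $S_p$ is the least possible for every $p\neq m$ with $P_p<P_{p+1}$, and the left slope of $S_m$ is $1$. So the junction at $q_\ast$ is valid by Proposition \ref{prop:euclid}(a).

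On $[t',q_\ast]$ we have $S_m\leq h\leq4mn\varrho q$, so \eqref{eq:very_safe} applies. Moreover,
\[ P_i\geq\xi_i'\geq\min(\xi_i,\varrho H'),\qquad\varrho H'\geq\varrho^4H_\nu/2\geq\varrho^4q_\ast/4\geq v_mq, \]
and symmetrically, which gives \eqref{eq:invariant}. Thus we may take $\zeta_{\nu+1}=\zeta'$ and $t_{\nu+1}=t'$.

Since $H_{\nu+1}\leq H_\nu/2$ and $\xi_1,\eta_1>0$, the process ends after finitely many steps.
\end{proof}

\begin{proposition} \label{prop:large}
An admissible tuple satisfying \textup{(U)}, \textup{(V)} and \eqref{eq:range_large} is realizable.
\end{proposition}

\begin{proof}
Put $H=\varrho/(2d)$, so that $v_m\leq\varrho H$. By Proposition \ref{prop:lopsided}, the set $\cD$ contains the shape of height $H$ whose coordinates other than $\xi_m,\eta_n$ all equal $\varrho H$. By convexity, the shapes with positive coordinates are dense in $\cD$.

For $p<m$, replace the first $p$ entries of $\xi$ in this shape by $v_p/p$ and adjust $\xi_m$. By admissibility we get a shape in $\cD$ with $X(p)=v_p$. If $v_m>0$, then (V) gives a shape in $\cD$ of height $v_m$. If $v_m=0$, then $\cD$ contains shapes of arbitrarily small height. Thus
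\begin{equation} \label{eq:infima}
 \inf_\cD X(i)=v_i,\qquad\inf_\cD Y(j)=v_j^\ast.
\end{equation}
Furthermore, $\cD$ meets every face $\cF_p$. Indeed, scale the shape from Definition \ref{def:R} to height $H$. By (U), its coordinate $\xi_i$ is at least $H/R\geq v_m\geq v_i$ whenever $v_i>0$, and symmetrically.

Choose a countable dense set of shapes with positive coordinates in $\cD$, and apply Propositions \ref{prop:deep} and \ref{prop:gluing}. Let $\tilde u_p$, $\tilde v_p$ be the numbers belonging to the resulting matrix. We have $\tilde u_p\leq u_p$, and $\tilde v_p=v_p$ by \eqref{eq:infima}.

For each chosen $\zeta$, some profile equals $\vec P^\zeta$ near $q_0=1/2$, where $S_m$ is constant. The shape given by Proposition \ref{prop:comparison} at this point is therefore $\zeta$ itself. Hence $T_p(q)\leq\tilde u_pq$ for all $q\geq0$. By density this holds for every shape in $\cD$. Taking one from $\cF_p$ and using Proposition \ref{prop:legendre} we get $\tilde u_p\geq u_p$.
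\end{proof}

\section{Nearly generic uniform exponents} \label{sec:near}

In this Section we assume \eqref{eq:range_near}. All implied constants depend only on $d$. Put
\[ \delta=n/d-v_1,\qquad\varepsilon=\kappa-1. \]
By admissibility, $(pn/d-v_p)/p$ does not increase and $(pn/d-v_p)/(d-p)$ does not decrease with $p$, and the same is true for $u_p$. Together with \eqref{eq:range_near} this gives, for small $c$,
\[ pn/d-v_p\asymp\delta,\qquad pn/d-u_p\ll\varepsilon,\qquad\varepsilon\ll c\,\delta\qquad(1\leq p\leq d-1). \]
If $\delta=0$, the tuple is generic, and it is realized by the system $P_i=nq/d$. In the constructions we assume that $\delta>0$. We put $\delta_1=c_1\delta$ and $\delta_2=c_2\delta_1$, where $c_1$, then $c_2$, and then $c$ are chosen small enough in terms of $d$. The implied constants do not depend on this choice.

The \emph{deviation} of a system at $q$ is $\max_i|P_i(q)/q-n/d|$. If it is $O(\delta_1)$, the lower bounds hold at $q$. The \emph{spread} of a nonzero shape is
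\[ \sigma(\zeta)=\max(\xi_m-\xi_1,\ \eta_n-\eta_1)/H. \]
If $\sigma(\zeta)\leq\delta_2/d$, then the deviation of $\vec P^\zeta$ at $q=dH/(mn)$ is at most $\delta_2$.

\begin{proposition} \label{prop:spread}
There is a constant $C=C(d)$ such that $\sigma(\zeta)>C\varepsilon$ implies $\phi_p(\zeta)>0$ for all $p$.
\end{proposition}

\begin{proof}
With $s=p-u_p$ and $t=n-u_p$ we have
\[ \phi_p(\zeta)=\Big(\frac{sH}m-X(s)\Big)+\Big(\frac{tH}n-Y(t)\Big)-\frac d{mn}\Big(\frac{pn}d-u_p\Big)H. \]
The first bracket is a concave function of $s$. It vanishes at $0$ and $m$, and is at least $(\xi_m-\xi_1)/m$ at $s=1$. Our value $s=pm/d+O(\varepsilon)$ is bounded away from $0$ and $m$, so this bracket is $\gg\xi_m-\xi_1$. Similarly, the second one is $\gg\eta_n-\eta_1$. The last term is $O(\varepsilon H)$.
\end{proof}

Now let $J$ be the set of the numbers $mn/(d(1+\theta))$ with $\delta_1/d\leq\theta\leq d\delta_1$.

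\begin{proposition} \label{prop:central}
Let $\zeta\in\cK$, and let the deviation of $\vec P^\zeta$ at $q_0>0$ be at most $\delta_2$. Then some passage over $J$ coincides with $\vec P^\zeta$ on an open interval containing $q_0$ and all the points $\xi_i+\eta_j$.
\end{proposition}

\begin{proof}
Rescale so that $H=mn/d$. Then $\xi_i=n/d+O(\delta_2)$ and $\eta_j=m/d+O(\delta_2)$. The points in question are all $1+O(\delta_2)$.

Apply Proposition \ref{prop:euclid} with $h=(1-\delta_1)H$. The shape $\bar\zeta$ is balanced, and $\alpha+\beta=1-\delta_1$. So there is a gate at $q_\ast$ of level $H/(1+z/(1-\delta_1))$, which lies in $J$. The system equals $\vec P^\zeta$ for $q\geq1-\delta_1/(2d)$. We end the passage at $1+\delta_1/(2d)$.

Given $w=H/(1+\theta)\in J$, put $\Delta=\max(m\xi_m,n\eta_n)-H=O(\delta_2)$ and define $q_1$ by $(H+\Delta)/(q_1+\Delta)=w$. Then $q_1=1+\theta+O(\delta_2)$. Follow $\vec P^\zeta$ up to $q_1$, and then use levelling for time $\Delta$. This leads to a gate of level $w$.

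During levelling $P_m+P_n^\ast=1+O(\delta_2)<q$ and $S_m/q=w+O(\delta_2)\leq H/\kappa$. So the upper bounds hold by \eqref{eq:safe}. All the times involved are $1+O(\delta_1)$. Hence the deviation is always $O(\delta_1)$, which gives the lower bounds.
\end{proof}

\begin{proposition} \label{prop:near}
An admissible tuple satisfying \textup{(U)}, \textup{(V)} and \eqref{eq:range_near} is realizable.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:gluing} it suffices to find, for each $p$, passages over $J$ on which $S_p/q$ reaches $u_p$ and comes arbitrarily close to $v_p$.

\emph{The value $u_p$.} By Proposition \ref{prop:spread}, the shape given by (U) has spread at most $C\varepsilon\leq\delta_2/d$. So Proposition \ref{prop:central} applies to it. By Proposition \ref{prop:legendre}, we have $S_p(q)=u_pq$ at a point of the resulting passage.

\emph{The value $v_p$, if $p\neq m$ or $v_m\geq1$.} Consider two-block systems
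\[ P_1=\ldots=P_p=\frac{S_p}p\,,\qquad P_{p+1}=\ldots=P_d=\frac{nq-S_p}{d-p}\,. \]
Here $S_p$ may be any convex function with integer slopes between $(p-m)_+$ and $\min(p,n)$, as long as
\[ v_p\leq S_p/q\leq g_p,\qquad\text{where}\quad g_p=pn/d-\min(p,d-p)\delta_2. \]
Such a system satisfies the lower bounds by admissibility. It satisfies the upper bounds since $rn/d-S_r/q\gg\delta_2$ for all $1\leq r\leq d-1$. Put
\[ k^-=\begin{cases}(p-m)_+,&p\neq m,\\1,&p=m,\end{cases}\qquad k^+=\begin{cases}\min(p,n),&p\neq n,\\n-1,&p=n.\end{cases} \]
Then $k^-\leq v_p$. Also $k^+\geq pn/d$; for $p=n$ this is the inequality $mn\geq d$. Start with $S_p/q=g_p$. Use the slope $k^-$ until $S_p/q$ is as close to $v_p$ as desired, and then the slope $k^+$ until $S_p/q=g_p$ again.

At each end the deviation is $\delta_2$. Let $k$ be the slope of $S_p$ at that end. Draw $k$ rising and $p-k$ horizontal lines through the lower block, and the remaining $n-k$ rising and $m-p+k$ horizontal lines through the upper block. We get a shape. Since $m,n\geq2$, the pair $(p,k)$ is neither $(m,0)$ nor $(n,n)$. So the lines of at least one kind meet both blocks. Hence the spread is $\gg\delta_2$, and the shape lies in $\cK$ by Proposition \ref{prop:spread}.

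Apply Proposition \ref{prop:central} to these two shapes. Put the part of the first passage preceding its $q_0$ before our system, and the part of the second one following its $q_0$ after it. At the junctions only $P_p<P_{p+1}$, and the slope of $S_p$ does not change. So we get the required passage.

\emph{The value $v_m$, if $v_m<1$.} If $v_m>0$, take the shape $\zeta$ given by (V). If $v_m=0$, take a nonzero $\zeta\in\cK$ of arbitrarily small height. If its spread exceeds $\delta_2/d$, move it along the segment towards the balanced shape of the same height until the spread equals $\delta_2/d$. This does not decrease $X$ or $Y$, and the new shape lies in $\cK$ by Proposition \ref{prop:spread}.

We have $H<1$ and $mn/d-H\gg\delta$, so $1-\xi_m-\eta_n\gg\delta$. Follow the passage of Proposition \ref{prop:central} up to $\xi_m+\eta_n$, and then follow $\vec P^\zeta$ up to $q=1$. On the latter part $S_i=X(i)\geq v_iq$ and $S_j^\ast=Y(j)\geq v_j^\ast q$. At $q=1$ we have $S_m/q=H$.

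Next use levelling for the least time allowed by \eqref{eq:levelling}, which is $O(\delta_2)$. It preserves the lower bounds. It also keeps $P_m+P_n^\ast<q$ and $S_m/q\leq H+O(\delta_2)<\min(g_m,mn/(d\kappa))$. We arrive at a two-block point with $p=m$, and finish as in the previous case with the slope $k^+\geq1$.
\end{proof}

In the present range (U) can be written down explicitly. Consider the points $\Gamma_p=(p-u_p,\,n-u_p)$ for $p\neq1,d-1$, $0\leq p\leq d$, and
\[ \Gamma_1=\big(\min(1,\ga_1),\ n-\min(1,\ga_1^{-1})\big),\qquad\Gamma_{d-1}=\big(m-\min(1,\ga_{d-1}^{-1}),\ \min(1,\ga_{d-1})\big). \]

\begin{proposition} \label{prop:polygon}
Condition \textup{(U)} holds if and only if all the points $\Gamma_0,\ldots,\Gamma_d$ lie on the boundary of their convex hull in $\R^2$.
\end{proposition}

\begin{proof}
For a shape put $F(s,t)=X(s)+Y(t)$. This function is convex, affine on each unit cell, and equal to $H$ at $\Gamma_0$ and $\Gamma_d$. The points $(1-u_1,n-u_1)$ and $\Gamma_1$ lie in one cell and on one ray issuing from $\Gamma_0$, and symmetrically at the other end. So $\phi_p(\zeta)$ is a positive multiple of $H-F(\Gamma_p)$ for all $1\leq p\leq d-1$. If $0\neq\zeta\in\cF_p$, then $\Gamma_p$ is a boundary point of the convex set $\{F\leq H\}$, which contains all the points. This proves necessity.

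Conversely, all the points lie within $O(\varepsilon)$ of the segment $\Gamma_0\Gamma_d$, and none lies below it. Those with $1\leq p\leq d-1$ are bounded away from its ends. So through each of them passes a line $as+bt=1$ having all the points on or below it, with $0\leq1-ma\ll\varepsilon$ and $0\leq1-nb\ll\varepsilon$.

Put $G=(1-s)_+$ if $m\geq n$, and $G=(t-n+1)_+$ if $m<n$. Then $G(\Gamma_0)=1$, and $G$ vanishes at all the other points. Define $G^\ast$ symmetrically for $\Gamma_d$. The function
\[ as+bt+(1-nb)G+(1-ma)G^\ast \]
equals $1$ at $\Gamma_0$, $\Gamma_d$ and the chosen point $\Gamma_p$, and is at most $1$ at the others. Up to an additive constant it is the function $F$ of a shape with positive coordinates. This shape satisfies (U) for the index $p$.
\end{proof}

\section{Transference inequalities} \label{sec:transference}

For $m=1$ the chain of regular exponents is due to Schmidt and Laurent, see \cite{laurent}, \cite{bugeaud_laurent}. Roy \cite{roy_spectrum} proved that in this case the chain and its dual describe the spectrum of $\gb$. His examples have generic $\ga$. Marnat \cite{marnat} found, again for $m=1$, the spectrum of the pair $(\ga_1,\ga_{d-1})$. The joint spectrum of $\ga$ and $\gb$ was determined by Laurent \cite{laurent_2dim} for $d=3$, and the question for larger $d$ is recorded as open in \cite{roy_spectrum}. For matrices, German \cite{german_acta} refined the first link of each chain by means of $\ga_1$.

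Propositions \ref{prop:necessity}, \ref{prop:large} and \ref{prop:near} add up to our main result.

\begin{theorem} \label{t:main}
Let $m+n\geq3$. The exponents of every $n\times m$ matrix with finite uniform exponents form an admissible tuple satisfying \textup{(U)} and \textup{(V)}. Conversely, an admissible tuple satisfying \textup{(U)} and \textup{(V)} is realizable whenever \eqref{eq:range_large} or \eqref{eq:range_near} holds.
\end{theorem}

Condition (V) contains $d-1$ explicit inequalities involving both families. Let $V$ and $V^\ast$ be the piecewise linear interpolations of $v_0,\ldots,v_m$ and $v_0^\ast,\ldots,v_n^\ast$. Since $V\leq X$ and $V^\ast\leq Y$ in (V), we get

\begin{corollary}
If $\gb_m>0$, then
\[ V(p-u_p)+V^\ast(n-u_p)\leq v_m,\qquad p=1,\ldots,d-1. \]
If $V$ and $V^\ast$ are convex, these inequalities are equivalent to \textup{(V)}.
\end{corollary}

On the other hand, (V) is void for $\gb_m\leq0$. So Proposition \ref{prop:polygon} gives

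\begin{corollary} \label{cor:product}
A tuple satisfying \eqref{eq:range_near} and $\gb_m\leq0$ is realizable if and only if it is admissible and $\Gamma_0,\ldots,\Gamma_d$ lie on the boundary of their convex hull. In this range no relation connects $\ga$ with $\gb$.
\end{corollary}

For instance, let $m\geq3$ and $n\geq2$. Equality in all the links for $\gb$ gives $v_m\geq n(m-1)/(d-1)\geq1$. So equality in Dyson's inequality is compatible with every $\ga$ that satisfies the conditions of Corollary \ref{cor:product}.

The case $m=1$ is quite different. Laurent and Bugeaud \cite{laurent}, \cite{bugeaud_laurent} proved that in this case
\begin{equation} \label{eq:BL}
 (1+\gb_2)^{-1}\leq(1-\ga_1)(1+\gb_1)^{-1}.
\end{equation}
The cases of equality in the resulting refinements of Khintchine's theorem were described by Schleischitz \cite{schleischitz}. We now extend \eqref{eq:BL} to all $m$, with the best possible constant. Let $\mu=\mu(\ga)$ be the largest of $1/n$ and the numbers
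\[ \frac{\ga_{m+l}}{l\ga_{m+l}+l+1}\quad(0\leq l<n),\qquad\frac{\ga_{m+l}-1}{l\ga_{m+l}}\quad(1\leq l<n), \]
where only those $l$ with $\ga_{m+l}>0$ are taken. The term $1/n$ alone gives the link $p=m$ of Theorem \ref{t:german}, and the term with $l=0$ gives \eqref{eq:BL} when $m=1$.

\begin{theorem} \label{t:constants}
Let $n\geq2$, and let $\Theta$ have finite uniform exponents. Then
\begin{equation} \label{eq:sharp}
 (1+\gb_{m+1})^{-1}\leq(1-\mu)(1+\gb_m)^{-1}.
\end{equation}
Moreover, let $m\leq p\leq d-2$, and suppose that $\gb_{p+1}(\Theta)<\infty$. Then there is a matrix with the same uniform exponents as $\Theta$ and with finite $\gb_p,\gb_{p+1}$, for which equality holds in \eqref{eq:sharp} if $p=m$, and in \eqref{eq:link_up} if $p>m$.
\end{theorem}

\begin{proof}
We first show that $\mu$ is the least value of $\eta_n$ on the shapes of height $1$ in $\cK$. Replacing $\xi$ by $(0,\ldots,0,1)$ does not increase $X$, so we may assume that $\xi$ has this form. Then
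\begin{equation} \label{eq:one_sided}
 \phi_{d-j}(\zeta)=\min(1,u_j^\ast)-Y(j-u_j^\ast),\qquad1\leq j\leq d-1.
\end{equation}
This can be negative only if $u_j^\ast<1$, that is, if $j=n-l$ with $0\leq l<n$ and $\ga_{m+l}>0$. In that case it is non-negative exactly when
\[ \ga_{m+l}Y(n-l)+Y(n-l-1)\leq1. \]
For a given $\eta_n=b\in[1/n,1]$ the least possible values of $Y$ are $Y(n-l)=(1-lb)_+$, and they are attained simultaneously. With these values the conditions become $\ga_{m+l}(1-lb)\leq\min(1,(l+1)b)$. Together they say that $b\geq\mu$.

Thus $Y(n-1)\leq(1-\mu)H$ on $\cK$. Inequality \eqref{eq:sharp} reads $v_{n-1}^\ast\leq(1-\mu)v_m$, so for $v_m<1$ it follows from (V).

Let $v_m\geq1$. Take a profile with $S_m(1)=v_m$, and put $\xi=(0,\ldots,0,1)$, $\eta_j=P_j^\ast(1)/v_m$. This is a shape of height $1$ with $Y(j)\leq u_j^\ast$ for $j\leq n$. By \eqref{eq:one_sided} it lies in $\cK$. Hence $v_{n-1}^\ast\leq S_{n-1}^\ast(1)\leq(1-\mu)v_m$ again.

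For the second statement put $j=d-p$, so that $v_{j-1}^\ast(\Theta)>0$. Keep $\ga$, take a small $w>0$, and define new regular exponents by $v_i=0$ for $i<m$, $v_m=w$, $v_l^\ast=0$ for $l<j-1$, and
\[ v_{n-1}^\ast=(1-\mu)w\quad\text{if }p=m,\qquad v_l^\ast=lw^2\quad(j-1\leq l<n)\quad\text{if }p>m. \]
This tuple is admissible and gives the required equality. It inherits (U) from $\Theta$, because each $v_i$ or $v_l^\ast$ with $i<m$, $l<n$ which is now positive was positive for $\Theta$.

For $p=m$, condition (V) holds with the extremal shape found above, scaled to height $w$. For $p>m$ it holds with the shape of height $w$ whose coordinates other than $\xi_m,\eta_n$ equal $\varrho w$. This shape lies in $\cK$ by Proposition \ref{prop:lopsided}, whose proof uses only (U). Finally, \eqref{eq:range_large} holds for small $w$, and Theorem \ref{t:main} applies.
\end{proof}

Theorem \ref{t:main} does not describe the whole joint spectrum. It leaves out the tuples satisfying neither \eqref{eq:range_large} nor \eqref{eq:range_near}, and we do not determine the best constants in the links \eqref{eq:link_low} for arbitrary $\ga$. Outside these ranges there are further relations, such as the bounds of Marnat and Moshchevitin \cite{marnat_moshchevitin} for $\min(m,n)=1$. We conclude by showing that the restriction cannot be dropped for matrices either, even if the trivial inequalities $\gb_p\geq\ga_p$ are imposed. Thus, near the generic point, only the value of $c$ in \eqref{eq:range_near} can be improved.

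\begin{proposition}
Let $mn>d$. Arbitrarily close to the generic tuple there are admissible tuples with $\gb=\ga$ which satisfy \textup{(U)} and \textup{(V)} but are not realizable.
\end{proposition}

\begin{proof}
Take a shape $\zeta$ of height $1$ which is not balanced but is close to the balanced one. Put $u_p=v_p=\max_{q>0}T_p(q)/q$. This tuple is admissible. By Proposition \ref{prop:legendre} it satisfies (U), with the same $\zeta$ for all $p$. The lines of $\zeta$ have no common point, so $u_p$ is slightly less than $pn/d$. Hence $v_m>1$, which makes (V) void, and no $u_p$ with $1\leq p\leq d-1$ is an integer.

If the tuple were realizable, every profile would have $S_p(q)=u_pq$ for all $p$. As the tuple is not generic, $P_p(1)<P_{p+1}(1)$ for some $p$. The function $T_p$ given by Proposition \ref{prop:comparison} with $q_0=1$ is then linear near $1$ with an integer slope, and it touches $u_pq$ from below. So $u_p$ is an integer, a contradiction.
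\end{proof}

\end{document}
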